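\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\im}{\operatorname{im}}

\title{A Compact Ball Quotient Threefold with a Free Algebra of Automorphic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a cocompact arithmetic lattice in $U(1,3)$ whose automorphic forms make up a polynomial ring, with generators of weights $3,3,9,15$. The quotient of the complex $3$-ball is the weighted projective space $\PP(1,1,3,5)$. To our knowledge, every ball quotient of dimension at least three previously known to have a free algebra of automorphic forms has cusps. The lattice is a monodromy group. We pull back a rank three local system from the orbit space of the Valentiner group along a family of parabolas, and show that the inverse of the resulting period map is single-valued. The coefficients of the parabola are the generating forms.
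\end{abstract}

\section{Introduction}

The invariants of a finite group generated by complex reflections form a polynomial ring. One may ask for the same phenomenon in complex hyperbolic geometry. Give $\C^{n+1}$ a Hermitian form of signature $(1,n)$, and let $\Cone$ be the cone of positive vectors, so that $\Cone/\C^*$ is the ball $\mathbb{B}^n$. An {\em automorphic form} of weight $k$ for a cocompact lattice $\Gamma\subset U(1,n)$ is a $\Gamma$-invariant holomorphic function on $\Cone$ which is homogeneous of degree $-k$. The algebra of these forms is {\em free} if it is a polynomial ring. In that event the generators define an isomorphism
\[
\Gamma\backslash\Cone\ \cong\ \C^{n+1}\setminus\{0\},
\]
and $\Gamma\backslash\mathbb{B}^n$ is a weighted projective space.

Free algebras are rare, and determining them is an open problem \cite{WW}. Most of the progress concerns lattices with cusps. Wang and Williams \cite{WW} constructed more than forty examples over imaginary quadratic fields, while Stuken \cite{Stu} and Maeda and Ohara \cite{MO} proved non-freeness and finiteness theorems. Much less is known for cocompact lattices, where there are no Fourier expansions to compute with. Schwarzman \cite{Sch} treated reflection groups with $n=1$. For $n=2$ there are examples among the ball quotients of Couwenberg, Heckman and Looijenga \cite[Theorem 6.1]{CHL}; the icosahedral arrangement gives one with weights $3,9,15$. Their compact quotients of higher dimension, however, are built by blowing up. We know of no earlier cocompact example with $n\geq3$.

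In this paper we show that such lattices exist. We construct a cocompact arithmetic lattice $\Gamma\subset U(1,3)$, generated by reflections of orders $2$ and $6$, whose algebra of automorphic forms is free on generators of weights $3,3,9,15$ (Theorems \ref{Thm:Main} and \ref{Thm:Arith}). We do not attempt a classification, and the case $n\geq 4$ is not decided here.

Rather than start from a lattice and look for forms, we start from $\C^4$ and produce the multi-valued inverse of the quotient map. As in the work of Deligne and Mostow \cite{DM}, it is a period map valued in the cohomology of a local system on a punctured line. The local systems are pulled back from a fixed one along a constrained family of maps. Doran \cite{Dor} used such pull-backs, of rank one local systems along Hurwitz families of self-maps of $\PP^1$, to obtain subball quotients of Deligne--Mostow spaces. Here the target is three-dimensional and the local system has rank three.

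Section \ref{sec:Val} constructs that local system, by an Euler transform, on the orbit space of the Valentiner group. This is an instance of middle convolution \cite{Katz}, and the result is one of the Dunkl systems of \cite{CHL}; the link between such transforms and reflection groups also appears in \cite{KMS}. We prove what we need directly.

Section \ref{sec:Pull} carries out the pull-back. We show that the period map is a local isomorphism, compute its Jacobian by a count of weights, and show that its Hermitian norm is locally bounded away from the origin. The last fact is the reason the quotient is compact and needs no blowing up.

Section \ref{sec:Unif} deduces the uniformization and proves arithmeticity. The bound on the norm replaces a case-by-case study of degenerations in codimension two and three.

Throughout, $\varepsilon$ denotes an arbitrarily small positive number, and estimates on multi-valued functions are understood on sectors.

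\section{A Local System Attached to the Valentiner Group}\label{sec:Val}

\subsection{Background on the Valentiner group}

Let $G$ be the Shephard--Todd group $G_{27}$, acting unitarily on $E=\C^3$. The following facts are classical; see \cite{LT,OT} for reflection groups and their arrangements.
\begin{enumerate}
\item $G$ is defined over $K=\mathbb{Q}(\sqrt5,\sqrt{-3})$. It contains $45$ reflections, all of order two and all conjugate.
\item The lines along which mirrors meet fall into four orbits. Their pointwise stabilizers are dihedral of order $2m$, with $m=3,3,4,5$.
\item The invariants are generated by polynomials $f_6,f_{12},f_{30}$ of the indicated degrees. The Wiman sextic $f_6=0$ is a smooth plane curve.
\item The invariant vector fields are freely generated by fields whose coefficients have degrees $1,19,25$.
\end{enumerate}

Let $Z=E/G=\C^3$, with coordinates $(x,y,w)=(f_6,f_{12},f_{30})$. We assign them the {\em weights} $1,2,5$. The square of the product of the mirror equations is an irreducible polynomial $D(x,y,w)$ of weight $15$; we write $D$ for its zero set as well. By (4), the vector fields on $Z$ tangent to $D$ have a basis $X_0,X_3,X_4$, where $X_j$ raises weights by $j$ and
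\[
X_0=x\partial_x+2y\partial_y+5w\partial_w .
\]

\begin{Lemma}\label{Lem:D}
After rescaling, $D(0,y,w)=w^3+\kappa y^5w$ with $\kappa\neq0$. The singular points of $D$ other than the origin form four $\C^*$-orbits, on which $x\neq0$. Near such a point there are coordinates $(x,A,B)$ in which $D$ is given by $B^2=A^m$.
\end{Lemma}
\begin{proof}
Let $v\ne0$ and $f_6(v)=0$. The stabilizer of $v$ also fixes the non-zero covector $df_6(v)$, which annihilates $v$. So it fixes a plane pointwise. Hence $v$ lies on at most one mirror, and that mirror is transverse to $\{f_6=0\}$ at $v$. It follows that every zero of $D$ on the surface $\{f_6=0\}\setminus\{0\}$ has order exactly two. The only monomials of weight $15$ in $y,w$ are $w^3$ and $y^5w$, and either one alone has zeros of higher order. So both occur.

We have also shown that $f_6\neq0$ at a non-zero point where mirrors meet. Near its image, $Z$ is the quotient of $E$ by a dihedral group, and we take $A,B$ to be the basic dihedral invariants.
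\end{proof}

\subsection{Background on parabolic cohomology}\label{subsec:Par}

Let $L$ be a local system on $\C\setminus\{s_1,\dots,s_k\}$. Let $T_1,\dots,T_k$ be its monodromies along a standard system of loops, and assume that their product does not have the eigenvalue $1$. The {\em parabolic cohomology} $H^1_{par}(L)=H^1(\PP^1,j_*L)$ has the explicit description
\begin{equation}\label{eq:par}
H^1_{par}(L)=\Big(\bigoplus_j\im(T_j-1)\Big)\Big/\big\{\big((T_j-1)e\big)_j\big\},
\end{equation}
where $e$ runs over the fiber. Its dimension is $\sum_j\operatorname{rank}(T_j-1)-\operatorname{rank}L$.

Call a holomorphic $L$-valued $1$-form $\omega$ {\em tame} if at each puncture, including $\infty$, it is $O(|\xi|^{-\beta})\,d\xi$ in a local coordinate $\xi$, for some $\beta<1$. Integration from a puncture then gives a primitive which is a single-valued section near that puncture. Now fix any primitive at the base point. Continuation along the $j$-th loop changes it by a flat vector $c_j\in\im(T_j-1)$, and the {\em jumps} $(c_j)$ represent $[\omega]$ in \eqref{eq:par}.

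If $L$ carries a non-degenerate flat Hermitian form $h$, then Poincar\'e duality gives one on $H^1_{par}(L)$. By Stokes' theorem it can be normalized so that
\begin{equation}\label{eq:norm}
\langle[\omega],[\omega]\rangle=\int_\C h(\phi,\phi)\,dA\qquad\text{for tame }\omega=\phi\,dz .
\end{equation}
Indeed, the boundary terms vanish in the limit if one uses the primitives integrated from the punctures.

\begin{Lemma}\label{Lem:Collide}
Consider a family of such pairs $(L,\omega)$ in which $s_1,\dots,s_r$ lie in a fixed disk and collide along a hypersurface of the parameter space. Suppose that, outside the disk, $L$, $\omega$ and the chosen primitive extend holomorphically across this hypersurface. If the $\im(T_j-1)$, $j\le r$, are linearly independent lines, then $c_1,\dots,c_r$ extend holomorphically as well.
\end{Lemma}
\begin{proof}
The jump along the boundary of the disk is holomorphic in the parameters. It equals $c_1+T_1c_2+\dots+T_1\cdots T_{r-1}c_r$. This is a constant linear function of $(c_1,\dots,c_r)$, and it is triangular, hence injective.
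\end{proof}

\subsection{The Euler transform}

Let $v(x,y,u)\in E$ be the multi-valued inverse of the quotient map $E\to Z$. By Lemma \ref{Lem:D} the point $(0,0,1)$ is not on $D$. Expanding there and using homogeneity, we get for large $u$
\begin{equation}\label{eq:v}
v(x,y,u)=u^{1/30}\big(e_1+xu^{-1/5}e_2+yu^{-2/5}e_3+\cdots\big),
\end{equation}
a power series in $xu^{-1/5}$ and $yu^{-2/5}$ in which $e_1,e_2,e_3$ is a basis of $E$. So the monodromy of $v$ along a large circle has eigenvalues $e^{2\pi i\sigma}$ with $\sigma=\frac1{30},-\frac5{30},-\frac{11}{30}$.

For general $(x,y)$ the cubic $D(x,y,u)$ has distinct roots $u_1,u_2,u_3$, around which the monodromies of $v$ are reflections. Let $\alpha_1,\alpha_2,\alpha_3$ be equations of their mirrors. The product of the three reflections has no fixed vector, so {\em their root lines are linearly independent}. In particular no two of the reflections coincide, and therefore
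\begin{equation}\label{eq:vertical}
\partial_wD\neq0\quad\text{at every smooth point of }D .
\end{equation}

\begin{Def}
For $w\neq u_1,u_2,u_3$, consider the tame form
\[
\eta=(u-w)^{-1/2}\,\partial_uv(x,y,u)\,du .
\]
It takes values in a unitary local system with fiber $E$ on $\C\setminus\{u_1,u_2,u_3,w\}$. Let $V$ be the parabolic cohomology of this local system, $h$ its Hermitian form, and $\psi=[\eta]\in V$.
\end{Def}

The spaces $V$ form a local system on a dense open subset of $Z$. Taking the primitive $\int_w^u\eta$ in \eqref{eq:par}, we see that $V$ has rank three and that $\psi$ has flat coordinates
\[
I_j=\int_w^{u_j}\alpha_j(\eta),\qquad j=1,2,3 .
\]
They are homogeneous of weight $\frac16-\frac52=-\frac73$.

\begin{Prop}\label{Prop:Sig}
The form $h$ has signature $(1,2)$, and
\begin{equation}\label{eq:n}
h(\psi,\psi)=\int_\C|u-w|^{-1}\,\|\partial_uv\|^2\,dA(u).
\end{equation}
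\end{Prop}
\begin{proof}
The formula is \eqref{eq:norm}. The monodromy on the $u$-line is finite, so $V$ is an isotypic part of $H^1$ of a compact curve. By the Hodge decomposition, the positive index of $h$ is the dimension of the space of square integrable holomorphic forms.

The sections $\partial_uv,\partial_xv,\partial_yv$ are a frame away from the $u_j$. At $u_j$ they generate the square integrable sections, since $v=(\xi_1,\xi_2,\xi_3^{1/2})$ in suitable local coordinates on $Z$. So a square integrable form is
\[
(p_1\partial_uv+p_2\partial_xv+p_3\partial_yv)\,(u-w)^{-1/2}du
\]
with $p_1,p_2,p_3$ entire. By \eqref{eq:v} the three sections have sizes $|u|^{-29/30}$, $|u|^{-5/30}$, $|u|^{-11/30}$ at infinity, in independent directions. Hence $p_1$ is constant and $p_2=p_3=0$.
\end{proof}

\subsection{Behavior along the discriminant}

\begin{Prop}\label{Prop:Local}
The data $V,h,\psi$ extend over $Z\setminus D$, and there $\psi$ is a multi-valued local isomorphism. Near a smooth point of $D$, in suitable flat coordinates,
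\begin{equation}\label{eq:local}
\psi=(g_1,\ g_2,\ g_3+g_1\log D),
\end{equation}
where the $g_i$ are holomorphic and $g_1\,dg_1\wedge dg_2\wedge dD$ does not vanish.
\end{Prop}
\begin{proof}
By Lemma \ref{Lem:Collide} the $I_j$ extend holomorphically across the locus where the $u_j$ collide with one another but not with $w$.

The vector $\int_w^\infty\eta$ is determined by the jump along a large circle, so it is a linear function of $\psi$. Near $(0,0,1)$ we may integrate \eqref{eq:v} term by term, using
\[
\int_w^\infty(u-w)^{-1/2}\,d(u^\sigma)=\sigma\,\mathrm{B}(\tfrac12,\tfrac12-\sigma)\,w^{\sigma-1/2}.
\]
The result is $\beta_1w^{-7/15}e_1+\beta_2xw^{-2/3}e_2+\beta_3yw^{-13/15}e_3+\cdots$ with all $\beta_i\neq0$. So the Jacobian of $\psi$ is not identically zero. In particular $\psi$ spans $V$, and so $V$ and $h$ extend along with $\psi$.

Near a smooth point of $D$, the point $w$ approaches a root $u_1$, which is simple by \eqref{eq:vertical}. Near $u_1$, the component of $\eta$ in the mirror is $(u-w)^{-1/2}du$ times a holomorphic function. The normal component is $((u-w)(u-u_1))^{-1/2}du$ times a holomorphic function. Hence $I_1$ is holomorphic, and the integral of $\eta$ from $w$ to a fixed nearby point is holomorphic up to a constant vector times $I_1\log(w-u_1)$. Up to holomorphic functions, $I_2$ and $I_3$ are linear in that integral. So either $\psi$ is holomorphic, or it has the shape \eqref{eq:local} with $g_1=I_1$.

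In both cases the Jacobian of $\psi$ has no monodromy around $D$, and at most a simple pole there. Its weight is $3\cdot(-\frac73)-8=-15$. It is therefore a non-zero constant multiple of $1/D$. All the assertions follow.
\end{proof}

Thus the monodromy of $V$ around $D$ is a unitary transvection, with fixed plane $g_1=0$. Moreover, the matrix with columns $d\psi(X_0),d\psi(X_3),d\psi(X_4)$ and its inverse are both $O(|\log D|)$ near a smooth point of $D$.

\begin{Lemma}\label{Lem:Indep}
Let a smooth disk meet $D$ with multiplicity two at a singular point other than the origin. On a nearby disk with two simple intersections, the monodromies $T_1,T_2$ of $V$ satisfy $\im(T_1-1)\neq\im(T_2-1)$.
\end{Lemma}
\begin{proof}
At the singular point two roots $u_1,u_2$ collide with $w$. So the local monodromy group of $V$ contains transvections with the distinct fixed planes $I_1=0$ and $I_2=0$. By the Zariski--van Kampen theorem $T_1$ and $T_2$ generate this group, so their fixed planes are distinct too. Finally, $\im(T_j-1)$ is the $h$-orthogonal complement of the fixed plane of $T_j$.
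\end{proof}

\begin{Prop}\label{Prop:Growth}
The function $-\log h(\psi,\psi)$ extends to a plurisubharmonic function on $Z$. There are local estimates $h(\psi,\psi)\leq C|D|^{-\beta}$, where one may take
\begin{enumerate}
\item $\beta=\varepsilon$ at a smooth point of $D$,
\item $\beta=\frac12-\frac1m+\varepsilon$ at a point of type $B^2=A^m$,
\item $\beta=\frac{14}{45}$ at every point of $Z$.
\end{enumerate}
\end{Prop}
\begin{proof}
Off $D$ the function is plurisubharmonic because $h$ has signature $(1,2)$. By \eqref{eq:n} it is locally bounded above on all of $Z$, so it extends. Estimate (1) is clear from \eqref{eq:local}.

For (2), let $\nabla$ be the flat connection on the tangent bundle of the mirror complement in $E$ which has $\psi$ as affine coordinates. Near a general point of a mirror $\alpha=0$, the functions $g_1,g_2,\alpha$ are coordinates. Formula \eqref{eq:local} shows that $\nabla dg_1=\nabla dg_2=0$ and that $\nabla d\alpha-d\alpha\otimes d\alpha/\alpha$ is holomorphic. Since $g_1,g_2$ are invariant under the reflection, $\nabla$ differs by a holomorphic tensor from the Dunkl connection
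\[
d-\sum_{\alpha}\frac{d\alpha}{\alpha}\otimes\pi_\alpha ,
\]
where $\pi_\alpha$ is the orthogonal projection onto the root line. The coefficients of that tensor are homogeneous of degree $-1$, so it vanishes.

Now blow up a line on which $m$ mirrors meet, and let $\rho$ be the distance to the line. The connection has logarithmic poles along a normal crossing divisor. Along the exceptional component the residue is, up to sign, the sum of the $m$ projections, whose eigenvalues are $\frac m2,\frac m2,0$. So at a general point of that component $d\psi=O(\rho^{-m/2-\varepsilon})$, and hence $\psi=O(\rho^{1-m/2-\varepsilon})$. Along the mirrors $\psi$ grows logarithmically. At the crossings, $\psi$ is a finite sum of meromorphic functions times powers and logarithms of the coordinates, so its growth is governed by these generic orders. We obtain $h(\psi,\psi)\le C\rho^{2-m}|D|^{-\varepsilon}$. As $|D|\le C\rho^{2m}$, this proves (2).

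Finally, $\frac12-\frac1m\le\frac3{10}<\frac{14}{45}$. So $|D|^{14/45}h(\psi,\psi)$ is locally bounded on $Z\setminus\{0\}$. It has weight zero, so it is bounded.
\end{proof}

\section{Pull-back Construction}\label{sec:Pull}

\subsection{A family of parabolas and its discriminant}

\begin{Def}
For $t=(a,b,c,d)\in\C^4$, define $\gamma_t:\C\to Z$ by
\[
\gamma_t(z)=(a,\ z,\ bz^2+cz+d),
\]
and put $D_t=D\circ\gamma_t$. We give $a,b,c,d$ the weights $1,1,3,5$, and $z$ the weight $2$.
\end{Def}

Since $D_t(z)$ has weight $15$, its degree in $z$ is at most $7$. By Lemma \ref{Lem:D},
\[
D_t(z)=\ell\,z^7+\big(\kappa c+\text{a cubic in }a,b\big)z^6+\cdots,\qquad \ell=\kappa b+\kappa'a,
\]
for some constant $\kappa'$. Let $U\subset\C^4$ be the set where $D_t$ has seven distinct roots.

The $i$-th singular orbit of $D$ meets the plane $x=a$ in one point $(a,y_ia^2,w_ia^5)$. The parabola passes through it when
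\[
R_i=d+y_ia^2c+y_i^2a^4b-w_ia^5
\]
vanishes. Write $m_i$ for the corresponding value of $m$.

\begin{Lemma}\label{Lem:Disc}
The complement of $U$ consists of the hypersurfaces $\ell=0$ and $R_i=0$ together with one further irreducible hypersurface $\Delta=0$, and $\Delta$ has weight $21$. At a general point of each component the following holds.
\begin{enumerate}
\item On $\ell=0$, the polynomial $D_t$ has degree six and simple roots.
\item On $R_i=0$, the only multiple root is a double root, at the singular point of $D$.
\item On $\Delta=0$, the only multiple root is a double root, at a smooth point of $D$. The squared difference of the two nearby roots is a local equation for $\Delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $q=bz^2+cz+d$. For $a=0$ we have $D_t=q(q^2+\kappa z^5)$, which has seven simple roots for general $q$. So we may assume $a\ne0$ and work in the plane $x=a$. A multiple root occurs when the parabola passes through a singular point of $D$ or is tangent to $D$ at a smooth point. By \eqref{eq:vertical} and the irreducibility of $D$, the tangent parabolas form one irreducible hypersurface.

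Write a parabola through $(z_0,w_0)$ as $w=w_0+\mu(z-z_0)+b(z-z_0)^2$. If we vary $\mu$ alone, or $b$ alone, we get a pencil with no other base point in the affine plane. If we vary $d$ alone, we get a pencil with none at all. Bertini's theorem applied to these pencils gives the statements about roots in (2), (3) and (1) respectively. The last statement of (3) holds because $\partial D_t/\partial d=\partial_wD\neq0$.

Near a general point of $R_i=0$, the function $B$ is a coordinate on the parabola, and the value of $A$ at $B=0$ is a local equation for $R_i$. So the squared difference of the two roots of $B^2=A^{m_i}$ vanishes to order $m_i$. Hence the discriminant of $D_t$ is a constant times $\Delta\prod_i R_i^{m_i}$. The leading coefficient of $D_t$ has weight $1$ and its roots have weight $2$, so the discriminant has weight $12+42\cdot2=96$. Therefore $\Delta$ has weight $96-5(3+3+4+5)=21$.
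\end{proof}

\subsection{The period map}

For $t\in U$ consider the local system $\gamma_t^*V$ on the complement of the seven roots, and the form
\[
\omega_t=\psi(\gamma_t(z))\,dz .
\]
To study them at infinity put $\zeta=z^{-1/2}$. Homogeneity gives
\begin{equation}\label{eq:infty}
\psi(\gamma_t(z))=z^{-7/6}\,\psi(a\zeta,\ 1,\ b\zeta+c\zeta^3+d\zeta^5).
\end{equation}
The point $(0,1,0)$ is a smooth point of $D$, so \eqref{eq:local} applies to the right side. It follows that $\omega_t$ is tame. It also follows that the square of the monodromy at infinity is a primitive cube root of unity times a unipotent element. So Section \ref{subsec:Par} applies.

\begin{Def}
Let $H$ be the local system on $U$ with fibers $H^1_{par}(\gamma_t^*V)$. Its rank is $7-3=4$. The {\em period map} is the multi-valued map $P(t)=[\omega_t]\in H$.
\end{Def}

The period map is homogeneous of weight $2-\frac73=-\frac13$.

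\begin{Prop}\label{Prop:Torelli}
$P$ is a local isomorphism on $U$.
\end{Prop}
\begin{proof}
Let $\delta$ be a tangent vector at $t$ with $\delta P=0$. Then $\delta\omega_t=d\Xi$ for a single-valued holomorphic section $\Xi$ on the complement of the roots. Write
\[
\Xi=\sum_{j=0,3,4}p_j(z)\,d\psi(X_j)|_{\gamma_t(z)} .
\]
At a root, $\delta\omega_t$ has at worst a simple pole and a logarithmic term. So $\Xi$ and the $p_j$ grow at most like powers of a logarithm, and the $p_j$ are entire.

At infinity there is no invariant flat section, so $\Xi=\int_\infty^z\delta\omega_t$. By \eqref{eq:infty} this is $O(|z|^{-1/6+\varepsilon})$. The section $d\psi(X_j)$ satisfies the analog of \eqref{eq:infty} with the factor $z^{j/2-7/6}$. Therefore $p_j=O(|z|^{1-j/2+\varepsilon})$. This forces $p_3=p_4=0$ and $\deg p_0\le1$.

Since $d\psi(X_0)=-\frac73\psi$, we may write $\Xi=p\,\psi$ with $\deg p\le1$. Differentiating, and inverting $d\psi$, we find
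\[
\delta\gamma_t=p\,\gamma_t'-\tfrac37\,p'X_0 .
\]
The $y$-component of this equation reads $0=p-\frac67zp'$. So $p=0$, and hence $\delta=0$.
\end{proof}

\subsection{The Jacobian}

\begin{Prop}\label{Prop:Jac}
The Jacobian determinant of $P$ is
\[
W=C\,\Delta^{-1/2}\,\ell^{-5/6},\qquad C\neq0 .
\]
At a general point of $R_i=0$, the map $P$ extends as a local isomorphism. The same is true at a general point of $\Delta=0$ or $\ell=0$, once $\Delta^{1/2}$ or $\ell^{1/6}$ is taken as the normal coordinate. The monodromy around these two hypersurfaces is a reflection of order $2$ and $6$ respectively.
\end{Prop}
\begin{proof}
We first show that $P$ extends holomorphically in the stated coordinates. Take the primitive of $\omega_t$ vanishing at a fixed base point $z_*$. It is enough to extend the seven jumps. For a root which stays simple and finite there is nothing to prove. In general, \eqref{eq:local} shows that the jump at a root $s$ is a fixed vector times $\int_{z_*}^sg_1\,dz$.

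Along $R_i=0$ the jumps extend by Lemmas \ref{Lem:Collide} and \ref{Lem:Indep}. Along $\Delta=0$ the two colliding roots are holomorphic functions of $\Delta^{1/2}$ and the remaining coordinates, and $g_1$ is holomorphic near both of them. So their jumps are such functions too. Along $\ell=0$ one root $s$ tends to infinity, and $1/s$ is $\ell$ times a unit. By \eqref{eq:infty} the integrand is $z^{-7/6}$ times a holomorphic function of $(z^{-1/2},t)$. So the jump has the form $F_0(t)+s^{-1/6}F_1(s^{-1/2},t)$ with $F_0,F_1$ holomorphic. This is holomorphic in $\ell^{1/6}$.

It follows that the three kinds of local monodromy have orders dividing $1$, $2$ and $6$. Since meridians generate $\pi_1(U)$, the function $W^6\Delta^3\ell^5$ is single-valued. It is holomorphic in codimension one, hence on $\C^4$. Now $W$ has weight $-\frac43-10=-\frac{34}3$, so this function has weight
\[
-68+63+5=0 .
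\]
It is therefore constant, and it is non-zero by Proposition \ref{Prop:Torelli}. This proves the formula, which says that the extensions have non-vanishing Jacobian. In particular $P$ conjugates each local monodromy to the corresponding rotation of the normal coordinate.
\end{proof}

\subsection{The Hermitian form}

The local system $H$ carries a non-degenerate flat Hermitian form, and by \eqref{eq:norm}
\[
N(t):=\langle P(t),P(t)\rangle=\int_\C h(\psi,\psi)(\gamma_t(z))\,dA(z).
\]
We use the following case of a theorem of Berndtsson \cite[Theorem 1.1]{Ber}. Let $\varphi(t,z)$ be plurisubharmonic on $\C^4\times\C$, and let $k_t$ be the Bergman kernel of the space of entire functions square integrable against $e^{-\varphi(t,\cdot)}$. Then $\log k_t(z,z)$ is plurisubharmonic or identically $-\infty$.

\begin{Prop}\label{Prop:Psh}
The function $-\log N$ extends to a plurisubharmonic function on $\C^4$. The form on $H$ has signature $(1,3)$.
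\end{Prop}
\begin{proof}
Take $\varphi=-\log h(\psi,\psi)(\gamma_t(z))$, which is plurisubharmonic by Proposition \ref{Prop:Growth}. For $t\in U$ the constants are square integrable. No other entire function is, since $e^{-\varphi}\geq C|z|^{-7/3}$ at infinity by \eqref{eq:infty}. Thus $k_t=1/N(t)$, which gives the first assertion.

Because $P$ is a local isomorphism, $-\log\langle p,p\rangle$ is plurisubharmonic on an open set of positive vectors $p$. Its Levi form on $p^\perp$ is a negative multiple of the Hermitian form. So the Hermitian form is negative semi-definite on $p^\perp$, and it is non-degenerate.
\end{proof}

In particular $N$ is locally bounded away from zero. The opposite bound is special to this family.

\begin{Prop}\label{Prop:Bounded}
$N$ is bounded near every point $t_0\in\C^4\setminus\{0\}$.
\end{Prop}
\begin{proof}
First, $D_{t_0}$ is not identically zero. For $a=0$ this is clear from the formula $q(q^2+\kappa z^5)$. For $a\neq0$, the $\C^*$-orbit of the parabola is dense in a surface of weight $5$, which cannot lie in the irreducible surface $D$.

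By H\"older's inequality, the integral of $\prod_j|z-s_j|^{-\beta_j}$ over a disk is bounded independently of the $s_j$, provided $\beta_j\geq 0$ and $\sum\beta_j<2$. So near a root $z_0$ of $D_{t_0}$ of multiplicity $r\le7$, Weierstrass preparation reduces us to finding an exponent $\beta$ in Proposition \ref{Prop:Growth} with $r\beta<2$.

If $r\le6$, take $\beta=\frac{14}{45}$. Suppose $r=7$. Then $\gamma_{t_0}(z_0)$ is not the origin: in that case $a=d=z_0=0$, and $q(q^2+\kappa z^5)$ vanishes to order $3$ or $6$. Nor is it a point with $m=5$: if $A$ and $B$ vanish at $z_0$, the order of $B^2-A^5$ is even, or equal to $5$, or at least $10$. In the remaining cases $\beta=\frac14+\varepsilon$ will do.

Near infinity, \eqref{eq:infty} gives $h(\psi,\psi)\le C|z|^{-7/3}|z^{-15/2}D_t(z)|^{-\varepsilon}$, uniformly for $t$ near $t_0$. In the coordinate $\xi=1/z$ the integrand is thus at most
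\[
C\,|\xi|^{-5/3-\varepsilon/2}\,\big|\xi^7D_t(1/\xi)\big|^{-\varepsilon},
\]
and the same inequality applies.
\end{proof}

\section{Uniformization and Automorphic Forms}\label{sec:Unif}

Identify a fiber of $H$ with $\C^4$, with its form of signature $(1,3)$ and its positive cone $\Cone$. Let $\Gamma\subset U(1,3)$ be the monodromy group of $H$.

\subsection{Local uniformization}

We need Braun's theorem \cite{Bra}: a Kawamata log terminal singularity of a complex variety has arbitrarily small neighborhoods whose smooth loci have finite fundamental group. Recall also that a normal hypersurface is canonical, and so Kawamata log terminal, wherever a generator of its canonical sheaf is locally square integrable.

\begin{Lemma}\label{Lem:Finite}
The local monodromy group of $H$ at any $t_0\ne0$ is finite.
\end{Lemma}
\begin{proof}
By Proposition \ref{Prop:Psh}, $1/N$ extends to a locally bounded plurisubharmonic function on $\C^4$. By the Chern--Levine--Nirenberg inequality \cite[Chapter III, \S3]{Dem}, its Monge--Amp\`ere measure has locally finite mass. The complex Hessian of $1/\langle p,p\rangle$ on $\Cone$ has determinant $\langle p,p\rangle^{-8}$. So on $U$ the measure has density proportional to $N^{-8}|W|^2$. By Proposition \ref{Prop:Bounded}, $|W|^2$ is integrable near $t_0$.

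Use $(a,\ell,c,d)$ as coordinates on $\C^4$, and let $Y\to\C^4$ be the finite cover given by $r^6=\ell$ and $s^2=\Delta$. It is a normal hypersurface in the space with coordinates $(a,r,c,d,s)$. Its canonical sheaf is generated by $da\wedge dr\wedge dc\wedge dd/s$. By Proposition \ref{Prop:Jac} this form is a constant times the pull-back of $W\,da\wedge d\ell\wedge dc\wedge dd$. Hence $Y$ has canonical singularities above $t_0$.

The pull-back of $H$ to $Y$ has trivial monodromy around every divisor, so it extends over the smooth locus. By Braun's theorem its local monodromy groups above $t_0$ are finite. They have finite index in the local monodromy group of $H$.
\end{proof}

\begin{Prop}\label{Prop:Chart}
Every $t_0\neq0$ has a neighborhood which $P$ identifies with the quotient of an open subset of $\Cone$ by a finite subgroup of $\Gamma$.
\end{Prop}
\begin{proof}
Let $O$ be a small ball about $t_0$, and let $\Gamma_0$ be the local monodromy group. The corresponding finite covering of $O\cap U$ extends to a normal analytic space $\widetilde O$ with $\widetilde O/\Gamma_0=O$. On it $P$ is single-valued. By Proposition \ref{Prop:Jac}, it is a local isomorphism outside a subset of codimension two.

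By normality, the coordinates $P_i$ of $P$ extend holomorphically to $\widetilde O$, and the vector fields $\partial/\partial P_i$ extend to derivations of its structure sheaf. Since $\partial P_j/\partial P_i=\delta_{ij}$, these four fields are linearly independent at every point. Their flows (see \cite{Ros}) embed a germ of $\C^4$ through any point of $\widetilde O$. As $\widetilde O$ is locally irreducible of dimension four, it is smooth, and $P$ is a local isomorphism everywhere. Its image lies in $\Cone$ because $N$ is locally bounded away from zero.
\end{proof}

\subsection{The free algebra}

\begin{Thm}\label{Thm:Main}
The group $\Gamma$ is a cocompact lattice in $U(1,3)$, generated by reflections of orders $2$ and $6$. The period map has a single-valued inverse, which induces isomorphisms
\[
\Gamma\backslash\Cone\cong\C^4\setminus\{0\},\qquad \Gamma\backslash\mathbb{B}^3\cong\PP(1,1,3,5).
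\]
The algebra of automorphic forms for $\Gamma$ is the polynomial ring $\C[a,b,c,d]$, and the generators have weights $3,3,9,15$.
\end{Thm}
\begin{proof}
By Proposition \ref{Prop:Chart}, $\C^4\setminus\{0\}$ is an orbifold modeled on $(U(1,3),\Cone)$, with developing map $P$ and holonomy $\Gamma$. Give $\Cone$ a Riemannian metric invariant under $U(1,3)$ and under dilations. The weighted action of $\mathbb{R}_{>0}$ on $\C^4\setminus\{0\}$ is then isometric with compact quotient, so the orbifold is complete.

A complete orbifold of this kind is the quotient of the universal cover of its model by a discrete group, by way of the developing map \cite[Chapter 13]{Thu}. The group $\pi_1(\Cone)=\mathbb{Z}$ is generated by the loop $e^{i\theta}p$, $0\le\theta\le2\pi$. Since $P$ has weight $-\frac13$, this loop is the development of the closed weighted orbit $e^{-3i\theta}\cdot t$, for every $t\in U$. So the discrete group contains $\pi_1(\Cone)$. We conclude that $\Gamma$ is discrete and that $\Gamma\backslash\Cone\cong\C^4\setminus\{0\}$.

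The quotient map $\Phi:\Cone\to\C^4\setminus\{0\}$ satisfies $\Phi(\lambda p)=\lambda^{-3}\cdot\Phi(p)$. Dividing by $\C^*$ gives the second isomorphism, and with it cocompactness. An automorphic form of weight $k$ is the same thing as a holomorphic function of weight $k/3$ on $\C^4\setminus\{0\}$. By Hartogs' theorem such a function is a polynomial. Finally, $\pi_1(U)$ is generated by meridians, whose images were found in Proposition \ref{Prop:Jac}.
\end{proof}

\begin{Cor}
A subgroup of index three in $\Gamma$ has a free algebra of automorphic forms with generators of weights $1,3,9,15$.
\end{Cor}
\begin{proof}
The form $\ell$ has weight $3$ and all its zeros on $\Cone$ have order six. So it has a holomorphic cube root, of weight $1$, on which $\Gamma$ acts by a character of order three. The quotient of $\Cone$ by the kernel is $\C^4\setminus\{0\}$ with coordinates $(\ell^{1/3},a,c,d)$.
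\end{proof}

\subsection{Arithmeticity}

For general $t$, consider the smooth affine surface
\[
S_t=\{(v,s)\in E\times\C\ :\ f_6(v)=a,\quad s^2=f_{30}-bf_{12}^2-cf_{12}-d\}.
\]
It has an action of $G\times\{\pm1\}$. Over a dense Zariski open subset of $U$, choose a smooth family of equivariant projective models $\overline S_t$. For a Galois conjugate $E'$ of the representation $E$, let $M(E')$ be the part of $H^2(\overline S_t,\C)\otimes E'$ which is invariant under $G$ and odd in $s$. There are four conjugates, $E$, $E^*$, $E^\tau$ and $(E^\tau)^*$, where $\tau$ changes the sign of $\sqrt5$.

\begin{Lemma}\label{Lem:Hodge}
The intersection form on $M(E)$ has exactly one positive eigenvalue. On $M(E^\tau)$ it is negative definite.
\end{Lemma}
\begin{proof}
A holomorphic $2$-form in $M(E')$ is $s^{-1}F\cdot\operatorname{Res}\big(d^3v/(f_6-a)\big)$, where $F$ is a polynomial covariant with values in $E'\otimes\det$. We may assume its top homogeneous part is not divisible by $f_6$. At a general point at infinity the residue form has degree $-3$ and $s$ has degree $15$. So square integrability requires $\deg F<18$.

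We use the standard theory of covariants \cite[Chapters 10 and 11]{LT}. The generating covariants with values in $E$ and $E^*$ have degrees $(1,19,25)$ and $(5,11,29)$. For the other two conjugates, evaluation at the regular eigenvector $e_1$ of \eqref{eq:v} shows that the degrees are congruent to $\pm7\cdot(1,19,25)$ modulo $30$. By Gutkin's theorem they sum to $45$. So they are $(7,13,25)$ and $(5,17,23)$.

By Poincar\'e duality in the coinvariant algebra, the degrees for $E'\otimes\det$ are obtained by subtracting those for $(E')^*$ from $45$. For $E'=E$ they are $16,34,40$. For the other three conjugates they are all at least $20$. Hence $M(E)$ has $h^{2,0}=1$ and $h^{0,2}=0$, while $M(E^\tau)$ is of type $(1,1)$. Both are orthogonal to an invariant ample class, and the Hodge index theorem finishes the proof.
\end{proof}

\begin{Thm}\label{Thm:Arith}
The lattice $\Gamma$ is arithmetic.
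\end{Thm}
\begin{proof}
Let $\Omega=s^{-1}dv\wedge df_{12}$. Use $z=f_{12}$ and $u=f_{30}$ as local coordinates on $S_t$. By \eqref{eq:n} and Fubini's theorem, the squared $L^2$-norm of $\Omega$ is a constant times $N(t)$. In particular $\Omega$ is holomorphic on $\overline S_t$, and defines a class in $M(E)$.

Let $M_0\subset M(E)$ be the smallest flat subspace containing $[\Omega]$ for all $t$. It contains a positive vector, so by Lemma \ref{Lem:Hodge} it is non-degenerate and $M_0^\perp$ is definite. The holomorphic sections $[\Omega]$ and $P$ span $M_0$ and $H$, and their norms agree up to a constant. Polarizing this identity gives an isomorphism of local systems $M_0\cong H$ taking $[\Omega]$ to $P$.

The spaces $M(E')$ are the conjugates of one $K$-vector space, in which the monodromy group $\Gamma'$ of the surfaces preserves a $\mathbb{Z}$-lattice. Let $\mathbf{G}$ be the Zariski closure of $\Gamma'$ over $\mathbb{Q}$. Then
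\[
\mathbf{G}(\mathbb{R})\subset U(M_0)\times U(M_0^\perp)\times U(M(E^\tau)),
\]
and the last two factors are compact. So the map $\mathbf{G}(\mathbb{R})\to PU(1,3)$ has compact kernel. It carries $\Gamma'$ onto the projective image of $\Gamma$, and it is surjective by the Borel density theorem. The image of $\mathbf{G}(\mathbb{Z})$ is discrete and contains that lattice, necessarily with finite index.
\end{proof}

\end{document}
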